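# The Moser–Trudinger inequality for orthonormal functions with full critical growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the density $\rho$ of $N$ orthonormal functions in $H^1(\mathbb R^2)$ satisfies $\int(e^{4\pi\rho}-1)\,dx\le CN$. This removes the denominator $\rho$ from the endpoint inequality of Nguyen and Tran, and no faster growth is possible. We prove a stronger inequality of Lieb–Thirring type, in $H^{d/2}(\mathbb R^d)$ for every $d$ and for every Frostman measure. On domains we reach the endpoint of the inequality of Arora, Nam and Nguyen. For smooth planar domains, the best constant is asymptotic to a universal multiple of $N$ times the square of the maximal harmonic radius.

## 1. Introduction

For functions $u_1,\dots,u_N$ we write $\rho=\sum_n|u_n|^2$.

### Previous results

For one function, the sharp exponential inequalities are due to Moser [13] and Adams [1] on domains, and to Ruf [18] on $\mathbb R^2$. Ibrahim, Masmoudi and Nakanishi [9] proved the exact growth version. For other dimensions and for trace measures, see [4, 7, 12, 16].

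For families, work of Solomyak [20] and of Frank and Laptev [8] was sharpened by Arora, Nam and Nguyen [2]. They showed that if $\Omega\subset\mathbb R^2$ is bounded and the $u_n\in H^1_0(\Omega)$ have orthonormal gradients, then
$$
\frac1{|\Omega|}\int_\Omega e^{4\pi(1-\varepsilon)\rho}\,dx\le \frac{e^8}{\varepsilon^4}N,\qquad 0<\varepsilon\le \tfrac14. \tag{1.1}
$$
They also obtained non-endpoint bounds in every dimension. Bez, Rogers and Toyoshima [3] proved estimates of power type for orthonormal functions and Frostman measures.

The best endpoint result known to us is due to Nguyen and Tran [15]. For $H^1(\mathbb R^2)$-orthonormal families, they proved
$$
\int_{\mathbb R^2}\frac{e^{4\pi\rho}-1-4\pi\rho}{\rho}\,dx\le C\Big(N-1+\int_{\mathbb R^2}\rho\,dx\Big). \tag{1.2}
$$
Without the denominator, their bound for families has exponent $4\pi(1-\varepsilon)$ and a constant of order $1/\varepsilon$.

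### New results

Under the hypothesis of (1.2), we prove
$$
\int_{\mathbb R^2}(e^{4\pi\rho}-1-4\pi\rho)\,dx\le C\sum_n\|\nabla u_n\|_2^2,
\qquad
\int_{\mathbb R^2}(e^{4\pi\rho}-1)\,dx\le CN. \tag{1.3}
$$
To our knowledge this is new even for $N=2$.

To state the general result, fix $d\ge1$ and $0<\beta\le d$. Put
$$
\sigma=|\mathbb S^{d-1}|,\qquad \alpha=\frac{(2\pi)^d\beta}{\sigma},\qquad \Phi(t)=e^t-1-t .
$$
For $\beta=d$, the number $\alpha$ is Adams' constant; it equals $4\pi$ when $\beta=d=2$. For a positive Borel measure $\nu$ on $\mathbb R^d$, let
$$
[\nu]=\sup_{x\in\mathbb R^d,\ 0<r\le1} r^{-\beta}\nu(B(x,r)),
$$
where $B(x,r)$ is the closed ball. Examples with $[\nu]<\infty$ are $|x|^{\beta-d}dx$ and the surface measure of a $\beta$-dimensional plane. For singular $\nu$, functions in $H^{d/2}$ are understood as traces; see (4.2).

Write $\|u\|_a^2=\int a(\xi)|\hat u(\xi)|^2d\xi$, with the unitary Fourier transform. An even measurable symbol $a$ is *admissible* if, for some $\kappa\ge1$,
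$$
\kappa^{-1}\le\frac{a(\xi)}{1+|\xi|^d}\le\kappa,
\qquad
\Big|\int_{|\xi|\le R}\frac{d\xi}{a(\xi)}-\sigma\log R\Big|\le\kappa\quad(R\ge1).
$$
Both $1+|\xi|^d$ and $(1+|\xi|^2)^{d/2}$ are admissible.

A family is *suborthonormal* for a seminorm if $\|\sum c_nu_n\|^2\le\sum|c_n|^2$ for all scalars $c_n$. Orthonormal families are the main example. We set
$$
T=\sum_n\|(-\Delta)^{d/4}u_n\|_2^2 .
$$

**Theorem 1.** *Let $a$ be admissible and $[\nu]<\infty$. If $u_1,\dots,u_N\in H^{d/2}(\mathbb R^d)$ are suborthonormal for $\|\cdot\|_a$, then*
$$
\int\Phi(\alpha\rho)\,d\nu\le C[\nu]\,T \tag{1.4}
$$
*and*
$$
\int(e^{\alpha\rho}-1)\,d\nu\le C[\nu]\sum_n\|u_n\|_a^2\le C[\nu]N. \tag{1.5}
$$
*The constant depends only on $d,\beta,\kappa$.*

The case $d=\beta=2$, $a=1+|\xi|^2$, $\nu=dx$ is (1.3). The growth in (1.2) turns out to be the right one under a weaker hypothesis.

**Theorem 2.** *Let $[\nu]<\infty$. Suppose that $u_1,\dots,u_N\in H^{d/2}(\mathbb R^d)$ are suborthonormal for each of the norms $\|u\|_2$ and $\|(-\Delta)^{d/4}u\|_2$ separately. Then*
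$$
\int\frac{\Phi(\alpha\rho)}{(1+\rho)^{\beta/d}}\,d\nu\le C_{d,\beta}[\nu]\,T .
$$

Take $\nu=dx$ and $\beta=d$. By dilation, every family that is suborthonormal for $\|(-\Delta)^{d/4}u\|_2$ satisfies
$$
\int\frac{\Phi(\alpha\rho)}{1+\rho}\,dx\le C\,m\,T, \tag{1.6}
$$
where $m$ is the largest eigenvalue of its $L^2$ Gram matrix. This contains (1.2), including the mass term at $N=1$. Indeed, an $H^1$-orthonormal family has $m\le\min(1,\int\rho)$, so $mT\le mN\le N-1+\int\rho$. Moreover, $\Phi(4\pi\rho)/\rho\le C\rho+2\Phi(4\pi\rho)/(1+\rho)$.

Section 5 shows that the condition on $\nu$ in Theorem 1 is necessary. It also shows that, for Lebesgue measure, both growth rates and the factor $N$ are optimal.

Finally we consider domains. For a smooth bounded domain $\Omega\subset\mathbb R^2$, write the Dirichlet Green function as
$$
4\pi G_\Omega(x,y)=-2\log|x-y|+h_\Omega(x,y).
$$
The harmonic radius is $r_\Omega(x)=e^{h_\Omega(x,x)/2}$. It equals the conformal radius if $\Omega$ is simply connected. Let $S_N(\Omega)$ be the supremum of $\int_\Omega e^{4\pi\rho}dx$ over all families of $N$ functions in $H^1_0(\Omega)$ with orthonormal gradients.

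**Theorem 3.** (a) *Let $\beta=d$, and let $\Omega\subset\mathbb R^d$ have finite positive measure. If $u_1,\dots,u_N\in H^{d/2}(\mathbb R^d)$ vanish outside $\Omega$ and are suborthonormal for $\|(-\Delta)^{d/4}u\|_2$, then*
$$
\frac1{|\Omega|}\int_\Omega e^{\alpha\rho}\,dx\le C_dN .
$$

(b) *There is a universal constant $c_*\in(0,\infty)$ such that every smooth bounded domain $\Omega\subset\mathbb R^2$ satisfies*
$$
\lim_{N\to\infty}\frac{S_N(\Omega)}N=c_*\max_{x\in\Omega}r_\Omega(x)^2 .
$$

For $d=2$, part (a) is the endpoint $\varepsilon=0$ of (1.1). We do not determine the numerical value of $c_*$ or of the best constants in Theorems 1 and 2.

### Method

The proofs of (1.1) and (1.2) for families use Rumin's pointwise splitting into low and high frequencies [19]. Our main tool is Lemma 4. It converts a scalar inequality of Onofri type into an exponential bound for a whole family, provided the family is small *modulo constants*. It gives $\int_Be^{\alpha\rho}d\nu\le C$ on any ball carrying little energy, however large $\rho$ is there.

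We then cover space by balls of small energy. Such coverings go back to Rozenblum [17] and Solomyak [20]; see also Nam's proof of the Lieb–Thirring inequality [14].

## 2. A Gaussian lemma

**Lemma 4.** *Let $(X,\nu)$ be a finite measure space. Let $\mathcal V$ be a real vector space of measurable functions that contains the constants and carries a positive semidefinite inner product. Assume that*
$$
\int_Xe^{2v}d\nu\le\Lambda e^{\|v\|^2}\qquad(v\in\mathcal V). \tag{2.1}
$$
*If $v_1,\dots,v_N\in\mathcal V$ are suborthonormal and $\tau:=\sum_n\inf_{c\in\mathbb R}\|v_n-c\|^2<1$, then*
$$
\int_X\exp\Big(\sum_nv_n^2\Big)d\nu\le\frac{\Lambda}{\sqrt{1-\tau}} .
$$

*Proof.* We may assume $\nu(X)>0$. Applying (2.1) to large constants shows that $\|1\|>0$. Put $L=\|1\|^{-2}$. If $w\perp1$, then $\|w+L\|^2=\|w\|^2+L$. So (2.1), applied to $w+L$, gives
$$
\int_Xe^{2w}d\nu\le\Lambda e^{\|w\|^2-L}\qquad(w\perp1). \tag{2.2}
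$$

Write $v_n=z_n+w_n$ with $z_n\in\mathbb R$ and $w_n\perp1$. Let $\Gamma$ be the Gram matrix of the $w_n$. Then $\Gamma\ge0$ and $\operatorname{tr}\Gamma=\tau$. Hence $A=I-\Gamma$ is positive definite and $\det A\ge1-\tau$.

Suborthonormality says that $(y\cdot z)^2\le L\,y\cdot Ay$ for all $y\in\mathbb R^N$. Choosing $y=A^{-1}z$ gives
$$
z\cdot A^{-1}z\le L. \tag{2.3}
$$

Now apply the identity $e^{|p|^2}=\pi^{-N/2}\int_{\mathbb R^N}e^{2y\cdot p-|y|^2}dy$ with $p=(v_n(x))_n$. By Tonelli's theorem and (2.2) for $w=\sum y_nw_n$,
$$
\int_Xe^{\sum v_n^2}d\nu
\le\Lambda e^{-L}\pi^{-N/2}\int_{\mathbb R^N}e^{2y\cdot z-y\cdot Ay}dy
=\frac{\Lambda\, e^{z\cdot A^{-1}z-L}}{\sqrt{\det A}} .
$$
The claim follows from (2.3). ∎

## 3. The estimate on one ball

In Sections 3 and 4 we normalize $[\nu]=1$. In this section, $B$ is a ball of radius at most $1$, and $a$ is an even symbol that need only satisfy
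$$
\kappa^{-1}|\xi|^d\le a(\xi)\le\kappa(1+|\xi|^d),\qquad
\int_{|\xi|\le R}\frac{d\xi}{a}\le\sigma(\log R+b)\quad(R\ge1). \tag{3.1}
$$
Constants depend on $d,\beta,\kappa$ but **not on $b$**.

Admissible symbols satisfy (3.1) with $b=\kappa/\sigma$. For $0<\theta\le1$, the symbol $a_\theta=\theta+|\xi|^d$ has
$$
\int_{|\xi|\le R}\frac{d\xi}{a_\theta}=\frac\sigma d\log\Big(1+\frac{R^d}\theta\Big).
$$
It therefore satisfies (3.1) with
$$
e^{\beta b}=(1+1/\theta)^{\beta/d}. \tag{3.2}
$$
We write $\|\cdot\|_*$ for the norm with symbol $1+|\xi|^d$.

We first prove the scalar inequality, keeping track of $b$. The proof adapts the level set argument of Adams [1].

**Lemma 5.** *Every real Schwartz function $u$ satisfies*
$$
\int_Be^{2\sqrt\alpha\,u}\,d\nu\le Ce^{\beta b}e^{\|u\|_a^2}.
$$

*Proof.* Assume $\nu(B)>0$ and put $t_0=-\log\nu(B)\ge0$. Let $u^*$ be the nonincreasing rearrangement of the signed function $u$ on $(B,\nu)$. Since $\nu$ has no atoms, for each $t>t_0$ there is a set $E_t\subset B$ with
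$$
\nu(E_t)=e^{-t},\qquad \int_{E_t}u\,d\nu=\int_0^{e^{-t}}u^*(s)\,ds .
$$
Define
$$
\mu_t=e^t\nu|_{E_t},\qquad \phi_t(\xi)=\int e^{-ix\cdot\xi}d\mu_t(x),\qquad
g_t=\sqrt{\beta/\sigma}\,\frac{\phi_t}a,\qquad R_t=e^{t/\beta}.
$$
In this proof, unmarked norms and inner products are those of $L^2(a\,d\xi)$. Since $|\phi_t|\le1$, condition (3.1) gives
$$
\|1_{|\xi|\le R_s}g_t\|^2\le s+\beta b\qquad(s,t>t_0). \tag{3.3}
$$

We have $\mu_t(B(x,r))\le e^tr^\beta$ for every $r>0$. Hence
$$
\int_{|\xi|\le R}|\phi_t|^2d\xi
\le e\int e^{-|\xi|^2/R^2}|\phi_t|^2d\xi
=CR^d\iint e^{-R^2|x-y|^2/4}d\mu_t(x)\,d\mu_t(y)\le Ce^tR^{d-\beta}.
$$
Summing over the shells $2^jR_t<|\xi|\le2^{j+1}R_t$, $j\ge0$, yields
$$
\|1_{|\xi|>R_t}g_t\|^2\le C_1. \tag{3.4}
$$

By Fourier inversion,
$$
\langle\hat u,g_t\rangle=\sqrt\alpha\,e^t\int_0^{e^{-t}}u^*(s)\,ds\ge\sqrt\alpha\,u^*(e^{-t}).
$$
Consider the continuous function
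$$
\begin{aligned}
F(t)&=t+\beta b+C_1+\|u\|_a^2-2\langle\hat u,g_t\rangle\\
&=\big(t+\beta b+C_1-\|g_t\|^2\big)+\|\hat u-g_t\|^2 .
\end{aligned}
$$
Both terms in the last line are nonnegative, by (3.3) and (3.4).

Suppose that $s<t$ and $F(s),F(t)\le\lambda$. Then $\|g_t\|^2\ge t+\beta b-\lambda$ and $\|g_t-g_s\|\le2\sqrt\lambda$. Using (3.3), and then (3.4) for $g_s$, we obtain
$$
t-s-\lambda\le\|1_{|\xi|>R_s}g_t\|^2\le(2\sqrt\lambda+\sqrt{C_1})^2\le8\lambda+2C_1 .
$$
Thus $|\{F\le\lambda\}|\le9\lambda+2C_1$, and so $\int_{t_0}^\infty e^{-F}dt\le9+2C_1$. Finally,
$$
\int_Be^{2\sqrt\alpha u}d\nu=\int_{t_0}^\infty e^{2\sqrt\alpha u^*(e^{-t})-t}dt
\le e^{\beta b+C_1+\|u\|_a^2}\int_{t_0}^\infty e^{-F}dt ,
$$
which proves the lemma. ∎

**Proposition 6.** *Let $u_1,\dots,u_N$ be real Schwartz functions, suborthonormal for $\|\cdot\|_a$. Suppose there are real Schwartz functions $f_n$ such that each $u_n-f_n$ is constant on $B$ and $\sum\|f_n\|_a^2\le\frac12$. Then*
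$$
\int_Be^{\alpha\rho}d\nu\le Ce^{\beta b}.
$$

*Proof.* Let $\mathcal V$ consist of the restrictions to $B$ of real Schwartz functions. It contains the constants. Put
$$
\|v\|=\alpha^{-1/2}\inf\{\|f\|_a: f\text{ real Schwartz},\ f|_B=v\}.
$$
The infimum is the norm of the projection of any extension of $v$ onto the orthogonal complement of the Schwartz functions vanishing on $B$, taken in the Hilbert completion. So this seminorm comes from a semidefinite inner product.

Lemma 5 gives (2.1) with $\Lambda=Ce^{\beta b}$. The functions $v_n=\sqrt\alpha\,u_n|_B$ are suborthonormal and have $\tau\le\frac12$. Lemma 4 now gives the claim. ∎

A family whose squared norms sum to at most $1$ is suborthonormal. Taking $u_n=f_n$ therefore shows that, for real Schwartz functions,
$$
\sum_n\|f_n\|_*^2\le\tfrac12\quad\Longrightarrow\quad\int_Be^{\alpha\sum f_n^2}d\nu\le C. \tag{3.5}
$$

## 4. Proofs of Theorems 1 and 2

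### Local seminorms and reductions

For $B$ a ball or $\mathbb R^d$, define the scale invariant seminorm
$$
|f|_B^2=
\begin{cases}
\displaystyle\int_B|\nabla^kf|^2dx,& d=2k,\\[3mm]
\displaystyle\iint_{B\times B}\frac{|\nabla^kf(x)-\nabla^kf(y)|^2}{|x-y|^{d+1}}\,dx\,dy,& d=2k+1.
\end{cases}
$$
By Plancherel's theorem, $|f|_{\mathbb R^d}^2=c_d\|(-\Delta)^{d/4}f\|_2^2$.

We use the Sobolev extension theorem in the following form. If $B$ has radius $r\le1$, every real function $f$ that is smooth up to $\partial B$ has a real extension $\mathcal E_Bf\in C_c^\infty(\mathbb R^d)$ with
$$
\|\mathcal E_Bf\|_*^2\le C\Big(|f|_B^2+r^{-d}\int_Bf^2dx\Big). \tag{4.1}
$$
For $r=1$, the right side is equivalent to the squared $H^{d/2}(B)$ norm. One may take Stein's extension operator [21, Ch. VI] followed by a cutoff, using interpolation when $d$ is odd. The case $r<1$ follows by scaling.

By (3.5) and homogeneity, $\int_Bf^2d\nu\le C\|\mathcal E_Bf\|_*^2$. Summing over a cover by unit balls with bounded overlap gives, for Schwartz $f$,
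$$
\int|f|^2d\nu\le C\|f\|_*^2. \tag{4.2}
$$
This defines the trace map $H^{d/2}\to L^2(\nu)$. It also shows that (1.4) implies (1.5).

It suffices to treat real families. Indeed, for real $c_n,c_n'$,
$$
\sum_n(c_n\operatorname{Re}u_n+c_n'\operatorname{Im}u_n)=\operatorname{Re}\sum_n(c_n-ic_n')u_n .
$$
All our symbols are even, so the $2N$ real and imaginary parts are again suborthonormal. They have the same $\rho$ and $T$.

It also suffices to treat Schwartz functions. Approximate the $u_n$ in $H^{d/2}$. The Gram matrices converge, so multiplication by factors tending to $1$ restores suborthonormality. By (4.2), a subsequence converges $\nu$-almost everywhere, and Fatou's lemma applies.

From now on $U=(u_1,\dots,u_N)$ is real and Schwartz, so $\rho=|U|^2$. In the setting of Theorem 2 we put $\kappa=2$. In both theorems we then have
$$
\|c\cdot U\|_*^2\le\kappa|c|^2\qquad(c\in\mathbb R^N). \tag{4.3}
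$$

### The local energy

Define
$$
J(B)=\sum_n|u_n|_B^2+\int_B|U|^4dx+1_{\{d\ge3\}}\int_B|\nabla U|^d\,dx,
$$
where $|\nabla U|^2=\sum_n|\nabla u_n|^2$.

**Lemma 7.** $J(\mathbb R^d)\le CT$.

*Proof.* The first term equals $c_dT$. The bounds on the other two are inequalities of Lieb–Thirring and Lieb type [11, 10]. We include Rumin's proof [19].

Let $U_R$ be the part of $U$ with frequencies $|\xi|\le R$. Apply the Cauchy–Schwarz inequality in Fourier space to $c\cdot U_R$ and its partial derivatives, use (4.3), and maximize over $|c|=1$. This gives
$$
|U_R(x)|^2\le CR^d,\qquad
|\nabla U_R(x)|^2\le C\int_{|\xi|\le R}|\xi|^{2-d}d\xi\le CR^2 .
$$
By Plancherel's theorem and the triangle inequality,
$$
T=\int_0^\infty\|U-U_R\|_2^2\,d(R^d)
\ge\int_{\mathbb R^d}\int_0^\infty(|U|-CR^{d/2})_+^2\,d(R^d)\,dx=c\int|U|^4dx .
$$
Similarly, for $d\ge3$,
$$
T=\int_0^\infty\|\nabla U-\nabla U_R\|_2^2\,d(R^{d-2})
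\ge\int_{\mathbb R^d}\int_0^\infty(|\nabla U|-CR)_+^2\,d(R^{d-2})\,dx=c\int|\nabla U|^ddx .
$$
This proves the lemma. ∎

Let $B$ have radius $r\le1$, and suppose $J(B)\le1$. Let $\bar U=(\bar u_n)_n$ denote the Lebesgue mean of $U$ on $B$, and put
$$
f_n=\mathcal E_B(u_n-\bar u_n).
$$
Apply Poincaré's inequality to each $u_n$ and sum. For $d\le2$, this bounds $r^{-d}\int_B|U-\bar U|^2$ by $C\sum|u_n|_B^2$. For $d\ge3$, it bounds the same quantity by
$$
Cr^{2-d}\int_B|\nabla U|^2dx\le C\Big(\int_B|\nabla U|^ddx\Big)^{2/d}.
$$
In all cases, (4.1) gives
$$
\sum_n\|f_n\|_*^2\le CJ(B)^{1/d}. \tag{4.4}
$$
If $r=1$, then (4.1) and the Cauchy–Schwarz inequality also give
$$
s_B:=2\sum_n\|\mathcal E_Bu_n\|_*^2\le CJ(B)^{1/2}. \tag{4.5}
$$

These constants do not depend on $N$. Fix $\varepsilon=\varepsilon(d,\kappa)\in(0,1)$ so small that $J(B)\le\varepsilon$ implies
$$
\sum_n\|f_n\|_*^2\le\frac1{18\kappa},\qquad\text{and}\qquad s_B\le1\ \text{ if }r=1. \tag{4.6}
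$$

### The covering

For each $x$, the function $r\mapsto J(B(x,r))$ is continuous and nondecreasing, and it tends to $0$ as $r\to0$. So $x$ is the centre of a ball $B$ of one of two types:

- **Type I:** the radius is at most $1$ and $J(B)=\varepsilon$.
- **Type II:** the radius is $1$ and $J(B)<\varepsilon$.

By Besicovitch's covering theorem [5, §1.5], countably many of these balls $B_i$ cover $\mathbb R^d$ with multiplicity at most $C_d$. The sets $B_i\times B_i$ then also have multiplicity at most $C_d$. Lemma 7 gives
$$
\sum_iJ(B_i)\le CT. \tag{4.7}
$$

Let $B$ be of type II. The power series of $\Phi$ shows that $\Phi(st)\le s^2\Phi(t)$ for $0\le s\le1$ and $t\ge0$. Apply (3.5) to the functions $s_B^{-1/2}\mathcal E_Bu_n$; the case $s_B=0$ is trivial. With (4.5), we get
$$
\int_B\Phi(\alpha\rho)\,d\nu\le s_B^2\int_Be^{\alpha\rho/s_B}d\nu\le CJ(B). \tag{4.8}
$$

### Proof of Theorem 1

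Let $B$ be of type I. By (4.6), $\sum\|f_n\|_a^2\le\frac12$. Proposition 6 gives
$$
\int_B\Phi(\alpha\rho)\,d\nu\le\int_Be^{\alpha\rho}d\nu\le C=C\varepsilon^{-1}J(B).
$$
Sum this bound and (4.8) over the cover, and use (4.7). This proves (1.4), and hence (1.5). ∎

### Proof of Theorem 2

By (4.7) and (4.8), it is enough to show that every ball $B$ of type I satisfies
$$
\int_B\frac{e^{\alpha\rho}}{(1+\rho)^{\beta/d}}\,d\nu\le C.
$$
Put
$$
M=1+|\bar U|^2,\qquad\theta=1/M,\qquad A=\{x\in B:|U-\bar U|\le\tfrac12|\bar U|\}.
$$

On $B\setminus A$ we have $\rho\le9|U-\bar U|^2=\sum(3f_n)^2$. By (4.6) and (3.5), $\int_{B\setminus A}e^{\alpha\rho}d\nu\le C$.

On $A$ we have $1+\rho\ge M/4$ and $\theta\rho\le\frac94$. In particular, $\rho\le\rho/(1+\theta)+\frac94$ there. The family $(1+\theta)^{-1/2}u_n$ is suborthonormal for $\|\cdot\|_{a_\theta}$, and $\|f_n\|_{a_\theta}\le\|f_n\|_*$. Proposition 6 and (3.2) therefore give
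$$
\int_A\frac{e^{\alpha\rho}}{(1+\rho)^{\beta/d}}d\nu
\le CM^{-\beta/d}\int_Be^{\alpha\rho/(1+\theta)}d\nu
\le CM^{-\beta/d}(1+M)^{\beta/d}\le C .
$$
This completes the proof. ∎

## 5. Optimality

**Proposition 8.** *Let $a$ be admissible. In (ii)–(iv), take $\beta=d$ and let $F:[0,\infty)\to[0,\infty)$ be nondecreasing.*

(i) *If $\int(e^{\alpha|u|^2}-1)\,d\nu\le K$ for all smooth $u$ with $\|u\|_a=1$, then $[\nu]\le CK$.*

(ii) *If, for some $N$, the integral $\int F(\rho)\,dx$ is bounded over all $\|\cdot\|_a$-orthonormal families of size $N$, then $F(t)=O(e^{\alpha t})$ as $t\to\infty$.*

(iii) *If $\int F(|u|^2)\,dx$ is bounded on the set where $\|u\|_2\le1$ and $\|(-\Delta)^{d/4}u\|_2\le1$, then $F(t)=O(e^{\alpha t}/t)$ as $t\to\infty$.*

(iv) *For every $N$, some $\|\cdot\|_a$-orthonormal family of size $N$ has $\int(e^{\alpha\rho}-1)\,dx\ge\alpha N/(2\kappa)$.*

*Proof.* Let
$$
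g(x)=(2\pi)^{-d}\int_{|\xi|\le R}\frac{e^{i(x-x_0)\cdot\xi}}{a(\xi)}d\xi,\qquad
\ell=g(x_0)=\|g\|_a^2,\qquad u=g/\sqrt\ell .
$$
The function $g$ is real and smooth, and $|\nabla g|\le CR$. Hence
$$
u^2\ge2g-\ell\ge\ell-C\qquad\text{on }B(x_0,1/R). \tag{5.1}
$$

Admissibility gives $\alpha\ell=\beta\log R+O(1)$. In (i), it follows that $\nu(B(x_0,1/R))\le CKR^{-\beta}$ for $R\ge R_0(d,\beta,\kappa)$. The remaining radii are handled by a finite covering.

For (ii), complete $u$ to an orthonormal family of size $N$. Then $\rho\ge u^2$, and (5.1) gives $F(\alpha^{-1}d\log R-C)=O(R^d)$.

For (iii), use the same construction with $a_\theta$, where $\theta=1/L$, $R^d=(e^L-1)/L$, and $L$ is large. The constant in (5.1) does not depend on $\theta$. We have $\alpha\ell=L$ and
$$
\|g\|_2^2\le(2\pi)^{-d}\int a_\theta^{-2}\,d\xi=\frac1{\alpha\theta}=\ell .
$$
So $u$ satisfies both constraints, and (5.1) gives $F(L/\alpha-C)=O(e^L/L)$.

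For (iv), take an orthonormal family with Fourier supports in the unit ball. Then $\int\rho\,dx\ge N/(2\kappa)$, and $e^{\alpha\rho}-1\ge\alpha\rho$. ∎

## 6. Proof of Theorem 3

### Part (a)

By dilation we may assume $(2\pi)^{-d}|B(0,1)||\Omega|=\frac12$. If $u$ vanishes outside $\Omega$, then $|\hat u|^2\le(2\pi)^{-d}|\Omega|\|u\|_2^2$. Hence
$$
\int_{|\xi|\le1}|\hat u|^2d\xi\le\int_{|\xi|>1}|\hat u|^2d\xi .
$$
Let $a=|\xi|^d+\frac12$ for $|\xi|\le1$, and $a=|\xi|^d-\frac12$ for $|\xi|>1$. This symbol is admissible. The last inequality gives $\|u\|_a\le\|(-\Delta)^{d/4}u\|_2$ for all such $u$. Now apply (1.5). ∎

### Part (b): the constant and the lower bound

Let $\mathbb D$ be the unit disc, and put $S_0(\Omega)=|\Omega|$ and $R_\Omega=\max r_\Omega$. Define
$$
c_*=\sup_{n\ge0}\frac{S_n(\mathbb D)}{n+1}.
$$
By part (a), $\pi\le c_*<\infty$.

Fix distinct points $x_1,\dots,x_k\in\Omega$. Fix also $n$ functions in $H_0^1(\mathbb D)$ with orthonormal gradients and density $\rho_0$. For small $\delta$, translate and dilate these functions into each disc $B(x_j,\delta)$. This gives $kn$ functions with orthonormal gradients.

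Let $g_j\in H_0^1(\Omega)$ be the Green potential of the uniform probability measure on $\partial B(x_j,\delta)$. The $g_j$ are linearly independent. They are harmonic inside each of the small discs, so they are orthogonal to the preceding $kn$ functions. On $B(x_j,\delta)$,
$$
4\pi g_j=\log\big(r_\Omega(x_j)^2/\delta^2\big)+O(\delta).
$$
The same expansion holds for $4\pi\|\nabla g_j\|_2^2$, which is the mean of $4\pi g_j$ over the circle.

Add to the family an orthonormal basis of $\operatorname{span}(g_1,\dots,g_k)$. For each $j$, the density of this basis is at least
$$
g_j^2/\|\nabla g_j\|_2^2\ge2g_j-\|\nabla g_j\|_2^2 .
$$
Integrating over the small discs and letting $\delta\to0$, we obtain
$$
S_{k(n+1)}(\Omega)\ge\sum_{j=1}^kr_\Omega(x_j)^2\int_{\mathbb D}e^{4\pi\rho_0}dx .
$$
Optimizing over the points and over $\rho_0$ gives $S_{k(n+1)}(\Omega)\ge kR_\Omega^2S_n(\mathbb D)$. Since $S_N$ is nondecreasing in $N$,
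$$
\liminf_{N\to\infty}S_N(\Omega)/N\ge c_*R_\Omega^2 .
$$

### Part (b): the upper bound

**Step 1: comparison with discs.** Fix $R>R_\Omega$. We first choose a smooth bounded domain $\Omega'\supset\overline\Omega$ with $r_{\Omega'}<R$ on $\overline\Omega$.

The $\delta$-neighbourhood $\Omega_\delta$ of $\Omega$ has this property for small $\delta$. Indeed, these domains satisfy a uniform exterior disc condition. Comparison with the exterior of a disc gives $r_{\Omega_\delta}(z)=O(\delta)$ and $G_{\Omega_\delta}(x,z)=O(\delta)$, uniformly in $z\in\partial\Omega$, for each fixed $x\in\Omega$. By the maximum principle, $r_{\Omega_\delta}$ decreases to $r_\Omega$ in $\Omega$. It decreases to $0$ on $\partial\Omega$. Compactness of $\overline\Omega$ gives the claim.

The harmonic radius of a disc at its centre is its radius. By uniform continuity, there is therefore $\ell>0$ with the following property. If a closed square $Q$ of side at most $\ell$ meets $\overline\Omega$, and $D$ is the concentric disc of radius $R$, then
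$$
Q\subset\Omega'\cap D,\qquad r_{\Omega'}\le r_D\ \text{ on }Q. \tag{6.1}
$$

**Step 2: separated squares.** Let $E$ be a union of disjoint squares $Q_1,\dots,Q_k$ of this kind, with discs $D_1,\dots,D_k$. Let $\eta>0$. We claim that there is $M$, independent of $N$, such that
$$
\int_Ee^{4\pi\rho}dx\le e^\eta c_*R^2(N+M+k) \tag{6.2}
$$
for every family of $N$ functions in $H^1_0(\Omega')$ with orthonormal gradients. By approximation and Fatou's lemma, we may assume that $\rho$ is bounded.

For a bounded probability density $f$ on a domain $D$, let $K_f^D$ be the positive compact operator with kernel
$$
4\pi\sqrt{f(x)}\,G_D(x,y)\sqrt{f(y)}.
$$
It equals $XX^*$, where $X:H_0^1(D)\to L^2$ is multiplication by $\sqrt{4\pi f}$ and $H_0^1(D)$ carries the gradient norm. Let $s_n$ denote the sum of the $n$ largest eigenvalues. By Ky Fan's principle [6], $s_n(K_f^D)$ is the supremum of $4\pi\int f\rho$ over families of $n$ functions in $H_0^1(D)$ with orthonormal gradients. Jensen's inequality gives
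$$
s_n(K_f^D)\le\int f\log f+\log S_n(D)\qquad(n\ge0). \tag{6.3}
$$

Now put $Z=\int_Ee^{4\pi\rho}$ and $f=Z^{-1}1_Ee^{4\pi\rho}$. Let $K=K_f^{\Omega'}$, acting on $L^2(E)$. Then
$$
\log Z=4\pi\int f\rho-\int f\log f\le s_N(K)-\int f\log f. \tag{6.4}
$$
Write $f=\sum p_if_i$, where $f_i$ is a probability density on $Q_i$. Set $K_0=\bigoplus_ip_iK_{f_i}^{D_i}$.

The kernel of $K-K_0$ is $\sqrt{f(x)}\,h(x,y)\sqrt{f(y)}$, where
$$
h=h_{\Omega'}-h_{D_i}\ \text{ on }Q_i\times Q_i,\qquad
h=4\pi G_{\Omega'}\ \text{ on }Q_i\times Q_j\quad(i\ne j).
$$
The function $h$ is smooth near $E\times E$ and does not depend on $f$. By (6.1), $h(x,x)\le0$ on $E$.

Extend $h$ to a smooth periodic function and expand it in a Fourier series. This gives
$$
K-K_0=\sum_{j\ge1}c_j|\varphi_j\rangle\langle\psi_j|,\qquad\sum_j|c_j|<\infty .
$$
Each $\varphi_j$ and $\psi_j$ is $\sqrt f$ times a plane wave, and so is a unit vector. The $c_j$ do not depend on $f$. Taking the trace term by term,
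$$
\operatorname{tr}(K-K_0)=\int h(x,x)f(x)\,dx\le0 .
$$

Choose $M$ with $\sum_{j>M}|c_j|\le\eta$. Let $P$ be the orthogonal projection onto the span of $\varphi_1,\dots,\varphi_M$ and the first $N$ eigenvectors of $K$. Then $|\operatorname{tr}((1-P)(K-K_0))|\le\eta$, so $\operatorname{tr}(P(K-K_0))\le\eta$. Since $K,K_0\ge0$,
$$
s_N(K)\le\operatorname{tr}(PK)\le s_{N+M}(K_0)+\eta .
$$

There are integers $n_i\ge0$ with $\sum n_i=N+M$ and $s_{N+M}(K_0)=\sum_ip_is_{n_i}(K_{f_i}^{D_i})$. We also have $S_n(D_i)\le c_*R^2(n+1)$ and
$$
\sum_ip_i\int f_i\log f_i=\int f\log f-\sum_ip_i\log p_i .
$$
Combine these facts with (6.3), (6.4) and the concavity of the logarithm:
$$
\log Z\le\eta+\sum_ip_i\log\frac{c_*R^2(n_i+1)}{p_i}
\le\eta+\log\big(c_*R^2(N+M+k)\big).
$$
This proves (6.2).

**Step 3: shifted grids.** Fix an integer $q\ge3$. For $j=0,\dots,q-1$, remove from the plane all points having a coordinate in
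$$
\ell\mathbb Z+\big(j\ell/q,\ (j+1)\ell/q\big).
$$
What remains is a union of disjoint closed squares of side less than $\ell$. Let $E_j$ be the union of those that meet $\overline\Omega$.

Each point of $\Omega$ lies in at least $q-2$ of the sets $E_j$. Since $H^1_0(\Omega)\subset H_0^1(\Omega')$, summing (6.2) over $j$ gives
$$
\limsup_{N\to\infty}\frac{S_N(\Omega)}N\le\frac q{q-2}\,e^\eta c_*R^2 .
$$
Let $\eta\to0$, $q\to\infty$ and $R\downarrow R_\Omega$. This completes the proof. ∎
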